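\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tst}{t_{\mathrm{st}}}
\newcommand{\ca}{c_{\mathrm{ap}}}
\newcommand{\cs}{c_{\mathrm{sp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\title{\sc Sharp Exit Times for Stochastically Forced Solitons in the Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a Korteweg-de Vries soliton, subject to multiplicative translation-invariant noise and deterministic forcing, stays close to the soliton family in an exponentially weighted norm. The exit time behaves like the lifetime of an explicit scalar diffusion. This diffusion is absorbed at the amplitude where the spectral gap closes, and is killed at a rate set by the Gaussian fluctuations of the profile. We deduce matching upper and lower bounds for the exit probability. For purely stochastic forcing we obtain its exact exponential rate and the limit law of the exit time. Every weight for which the initial soliton has finite norm is covered.
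\end{abstract}

\section{Introduction}

We consider the It\^o equation
\begin{equation}\label{skdv}
\mathrm du=-(\partial_x^3u+2u\partial_xu)\dd t+\epsilon f(t)u\dd t+\sigma u\dd W_t,\qquad u(0)=\phi_{c_*},
\end{equation}
on the line, where $\phi_c(x)=\frac{3c}2\sech^2(\sqrt c\,x/2)$ is the soliton of speed $c$ of the Korteweg-de Vries (KdV) equation. The parameters $\sigma>0$ and $\epsilon\ge0$ are small, and $f$ is continuous with $|f|\le1$. The noise is white in time and has spatial covariance $q(x-y)$. We write $Q$ for convolution with $q$.

Fix a weight $0<w<\sqrt{c_*}$, and put $\|g\|_{H^1_w}=\|e^{wx}g\|_{H^1}$ and $\|g\|_{L^p_w}=\|e^{wx}g\|_{L^p}$. Following Westdorp and Hupkes \cite{WH}, we write
\begin{equation}\label{dec}
u(t,x+\xi(t))=\phi_{c(t)}(x)+v(t,x),\qquad \ip v{\phi_c}=\ip v{\zeta_c}=0,\qquad \zeta_c(x)=\int_{-\infty}^x\partial_c\phi_c,
\end{equation}
with $(c,\xi)$ continuous and equal to $(c_*,0)$ at time zero. For $\eta\in(0,\infty]$, the exit time $\tst(\eta)$ is the supremum of those $t$ for which \eqref{dec} exists on $[0,t]$ with $v\in H^1_w$ and $\|v\|_{H^1_w}\le\eta$. This forces $c>w^2$, since $u(t)\in H^1_w$, whereas $\phi_c\in H^1_w$ only if $c>w^2$.

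\paragraph{Deterministic stability}
The linearization at $\phi_c$ is $\mathcal L_c=-\partial_x^3+c\partial_x-2\partial_x(\phi_c\,\cdot)$. Pego and Weinstein \cite{PW} showed that its flow decays exponentially in weighted spaces, once the projection $P_c$ onto the span of $\partial_x\phi_c$ and $\partial_c\phi_c$ is removed. The spectral gap is $w(c-w^2)$. Their nonlinear theory, and its refinement by Mizumachi and Tzvetkov \cite{MT}, require the perturbation to be small in an unweighted norm as well. A different route to stability passes through the Miura and Gardner transformations \cite{MV,BK,AMV}.

\paragraph{Stochastic stability}
For $\epsilon=0$, de Bouard and Debussche \cite{dBD09} bounded the probability of leaving an unweighted neighborhood before time $T$ by $e^{-\delta/(\sigma^2T)}$. They also identified the Gaussian limit of $v/\sigma$ on bounded time intervals. Two-sided bounds for additive noise are due to de Bouard and Gautier \cite{dBG}, and diffusion approximations based on inverse scattering go back to Garnier \cite{Ga}. The main theorem of \cite{WH} allows forcing with $\epsilon\int_0^\infty|f|\le E$ and states that, for small weights,
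\begin{equation}\label{old}
\Pb[\tst(\eta)<T]\le CT\sigma^2\log(1/\sigma)+CTe^{-\delta\eta^2/\sigma^2}.
\end{equation}
Its authors expect that times $T=S\sigma^{-2}$ with arbitrary $S$ can be reached when $\epsilon=0$.

The closest later work is by Holmer and Zhang \cite{HZ}. They take $\epsilon=0$, a small weight, an exponentially localized noise kernel and small $\sigma^2T$. They bound the probability of leaving a small fixed tube by $Ce^{-\delta/(\sigma^2T)}+CTe^{-\delta/\sigma^2}$, and prove maximal moment estimates for $\|v\|_{H^1_w}$. They also measure the amplitude by the eigenvalue of the Lax operator and derive a closed equation for it. We take this last idea from them.

\paragraph{Present work}
We identify $\Pb[\tst(\eta)<T]$ in terms of two objects. The first is the diffusion
\begin{equation}\label{cap}
\mathrm d\ca=\big[\tfrac43\epsilon f(t)\ca+\sigma^2b(\ca)\big]\dd t+\sigma a(\ca)\dd\beta_t,\qquad \ca(0)=c_*,
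\end{equation}
with hitting times $\theta(y)=\inf\{t:\ca(t)\le y\}$. Here $\beta$ is a Brownian motion and
\[
a(c)^2=\tfrac4{81c}\ip{Q\phi_c^2}{\phi_c^2},\qquad
b(c)=\tfrac49\iint q(x-y)\,(\phi_c\bar\psi_c)(x)\,R_c(x,y)\,(\phi_c\bar\psi_c)(y)\dd x\dd y.
\]
The function $\bar\psi_c=(\phi_c/6\sqrt c)^{1/2}$ is the normalized ground state of $-\partial_x^2-\phi_c/3$, and $R_c$ is the reduced resolvent at its eigenvalue $-c/4$. The coefficient $a$ is that of \cite{WH}, and $b$ is the spectral drift of \cite{HZ}.

The second object is the largest stationary variance of the linearized remainder. For $c>w^2$, let
\[
X_c(t)=\int_0^te^{(t-s)\mathcal L_c}(1-P_c)\phi_c\dd W_s,\qquad
\Lambda(c)=\lim_{t\to\infty}\ \sup_{\|g\|_{H^1_w}=1}\Eb\ip{X_c(t)}g_{H^1_w}^2 .
\]
The function $\Lambda$ is positive and continuous. It determines a killing rate and its time integral,
\[
h(\eta,c)=\exp\Big(-\frac{\eta^2}{2\sigma^2\Lambda(c)}\Big),\qquad I(\eta)=\int_0^{T\wedge\theta(w^2+\gamma)}h(\eta,\ca(t))\dd t,
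\]
where $\gamma$ is a small tolerance. Finally, we put
\[
p_\pm=\Eb\max\Big\{1_{\{\theta(w^2\pm\gamma)\le T\}},\ 1\wedge I\big((1\mp\gamma)\eta\big)\Big\}.
\]
These numbers involve only the scalar equation \eqref{cap}.

\paragraph{Main results}
The assumption S1 on the noise is stated in Section \ref{sec:pre}.

\begin{theorem}[See Section \ref{sec:main}]\label{thm:main}
Assume S1. Let $0<w<\sqrt{c_*}$, $E,S,M>0$ and $0<\gamma<\min\{\frac12,\frac{w^2}4,c_*-w^2\}$. There is a constant $C$ with the following property. Suppose that $C\le T\le S\sigma^{-2}$, $\epsilon\le1/C$ and $\eta\ge C(\sigma+\epsilon)$, and that either
\begin{equation}\label{force}
\text{\rm(a)}\quad\sigma^2T\le1/C\ \text{ and }\ \epsilon\int_0^T|f|\dd t\le E,\qquad\text{or}\qquad\text{\rm(b)}\quad\epsilon\int_0^T\sup_{t\le s\le T}|f(s)|\dd t\le E .
\end{equation}
Then
\[
(1-\gamma)p_--e^{-M/(\sigma^2T)}\le\Pb[\tst(\eta)<T]\le(1+\gamma)p_++e^{-M/(\sigma^2T)}.
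\]
\end{theorem}

Both $S$ and $M$ are arbitrary. The first consequence is the optimal form of \eqref{old}.

\begin{theorem}[See Section \ref{sec:cons}]\label{thm:two}
Assume S1, and let $E>0$ and $0<w^2<c_0\le c_*$. There are $C,\delta>0$ with the following property. Suppose that $C(\sigma+\epsilon)\le\eta\le1$, that $\epsilon\int_0^\infty|f|\le E$, and that $c_*\exp(\frac43\epsilon\int_0^tf)\ge c_0$ for all $t$. Then
\[
\delta\min\big\{1,\ Te^{-C\eta^2/\sigma^2}+e^{-C/(\sigma^2T)}\big\}\le\Pb[\tst(\eta)<T]\le CTe^{-\delta\eta^2/\sigma^2}+Ce^{-\delta/(\sigma^2T)},
\]
where the upper bound holds for $T\ge1$ and the lower bound for $T\ge C$.
\end{theorem}

The proof of \eqref{old} in \cite{WH} uses $9w^2<c_*e^{-3E}$, so that $c_0=c_*e^{-4E/3}$ is admissible there. Some condition of this kind is necessary: by Theorem \ref{thm:main}, a forcing that pushes the amplitude below $w^2$ causes an exit. In the setting of \cite{HZ}, the upper bound is essentially theirs.

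For $\epsilon=0$ we find the exact asymptotics. Let $\mathcal C$ solve $\mathrm d\mathcal C=b(\mathcal C)\dd\tau+a(\mathcal C)\dd\beta_\tau$ with $\mathcal C(0)=c_*$. Put $D(c)=\int_{c_*}^c\mathrm dz/a(z)$, and set $\Lambda(w^2)=\infty$.

\begin{theorem}[See Section \ref{sec:cons}]\label{thm:exact}
Assume S1, $0<w<\sqrt{c_*}$ and $\epsilon=0$. Let $\sigma\to0$, with $\eta$ and $T$ depending on $\sigma$.

(i) If $T\to\infty$, $\sigma^2T\to0$ and $\log T=o(\eta^2/\sigma^2)$, then
\[
\log\Pb[\tst(\eta)<T]=-(1+o(1))\inf_{c\ge w^2}\Big\{\frac{D(c)^2}{2\sigma^2T}+\frac{\eta^2}{2\sigma^2\Lambda(c)}\Big\}.
\]

(ii) Suppose that $\eta/(\sigma\sqrt{\log(1/\sigma)})\to y$, where $y=\infty$, or $y>0$ lies outside a certain countable set. Then $\sigma^2\tst(\eta)$ converges in law to the almost surely finite time
\[
\tau_y=\inf\{\tau\ge0:\mathcal C(\tau)=w^2\ \text{ or }\ \Lambda(\mathcal C(\tau))\ge y^2/4\}.
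\]
\end{theorem}

For fixed $\eta$, therefore, $\sigma^2T\log\Pb[\tst(\eta)<T]\to-\frac12D(w^2)^2$ in case (i), and $\sigma^2\tst(\eta)$ converges to the time at which $\mathcal C$ hits $w^2$.

\paragraph{Approach}
When $\sigma^2T$ is of order one, $v$ is not small in $L^2$. We replace smallness by a spectral condition. If the second eigenvalue of the Lax operator is close to zero, then the deterministic flow contracts $v$ in the weighted norm, whatever the size of its $L^2$-norm. To see this, we remove the soliton by a Darboux transformation and use a virial identity of Kato's type \cite{Ka} for the Gardner variable of what remains. The use of Miura variables in virial identities follows \cite{MV,BK}. After the contraction, only the Gaussian process $\sigma X_c$ is left, and this gives the rate $h$.

\paragraph{Challenges}
We must also show that the noise does not create a second eigenvalue of order one. Its It\^o drift involves the potential near the eigenfunction, which is not small at every time. We prove that it is small on average along the KdV flow. This averaging is the reason for \eqref{force}(b): for $\sigma^2T$ of order one we do not treat a forcing concentrated on a sparse set of times. We also do not determine the subexponential prefactor of the killing rate.

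\paragraph{Outline}
Section \ref{sec:pre} collects tools. Section \ref{sec:det} proves the deterministic contraction, and Section \ref{sec:loc} derives the killing rate. Section \ref{sec:eig} treats the second eigenvalue, and Section \ref{sec:glob} couples the amplitude to \eqref{cap}. The theorems are proved in Sections \ref{sec:main} and \ref{sec:cons}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the $L^2$-norm. The constants $C,\delta>0$ may change from line to line.

\paragraph{Stochastic set-up}
\begin{itemize}
\item[\textbf{S1}] \textit{We have $W=\sum_j\beta_jq_j$ with $q_j=q_{1/2}*e_j$. Here the $\beta_j$ are independent Brownian motions, $(e_j)$ is an orthonormal basis of $L^2$, and $q_{1/2}\in H^1\cap L^1$ is real and nonzero.}
\end{itemize}
This is the hypothesis of the well-posedness theory \cite{dBD07} on which \cite{WH} relies. It gives a unique solution with paths in $C(\R^+;H^1)$; see \cite[Lemma 2.1]{WH}. We have $q(x-y)=\sum_jq_j(x)q_j(y)$ and
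\begin{equation}\label{HS}
\sum_j\|gq_j\|^2=q(0)\|g\|^2,\qquad\sum_j\|gq_j\|_{H^1_w}^2\le C\|g\|_{H^1_w}^2,\qquad\ip{Qg}g\le q(0)\|g\|_{L^1}^2.
\end{equation}
If $g\ne0$ decays exponentially, then $\hat g$ is analytic and so $\ip{Qg}g>0$.

We use two standard tail bounds. A continuous martingale that starts at zero and has quadratic variation at most $B^2$ exceeds $y$ in modulus with probability at most $2e^{-y^2/2B^2}$. For a Hilbert space semigroup of norm at most $e^{Ct}$ and an integrand of Hilbert--Schmidt norm at most $B$, the stochastic convolution is continuous, and its norm exceeds $y$ on $[0,\ell]$ with probability at most $C_\ell e^{-\delta_\ell y^2/B^2}$ \cite{vNV}.

\begin{lemma}[See Appendix \ref{app}]\label{lem:basic}
(i) Solutions of \eqref{skdv}, or of KdV, with data in $H^1\cap H^1_w$ are continuous in $H^1_w$.

(ii) The function $\Lambda$ is positive, finite and continuous on $(w^2,\infty)$. The limit defining it is increasing and locally uniform.

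(iii) The functions $a,b$ are smooth on $(0,\infty)$, with $0<a\le Cc$ and $0\le b\le Cc$. As $c\to\infty$, we have $a^2/c^2\to\frac{16}9q(0)$ and $b/c\to\frac4{27}q(0)$.
\end{lemma}

\paragraph{Weighted tools}
The symbol of $e^{wx}e^{-t\partial_x^3}e^{-wx}$ has modulus $e^{w^3t-3wk^2t}$. On bounded time intervals we therefore have, as in \cite{MT},
\begin{equation}\label{smooth}
\|e^{-t\partial_x^3}\|_{L^2_w\to H^1_w}\le Ct^{-1/2},\qquad\|e^{-t\partial_x^3}\|_{L^1_w\to H^1_w}\le Ct^{-3/4}.
\end{equation}
In the next two lemmas, $K$ is a compact subset of $(w^2,\infty)$.

\begin{lemma}\label{lem:mod}
If $c_1\in K$ and $d=\|u-\phi_{c_1}\|_{H^1_w}$ is small, there is a unique pair $(c,\xi)$ near $(c_1,0)$ that satisfies \eqref{dec}. It depends continuously on $u$, and
\[
|c-c_1|+|\xi|\le Cd,\qquad\|v\|_{H^1_w}=\|(1-P_{c_1})(u-\phi_{c_1})\|_{H^1_w}+O(d^2).
\]
\end{lemma}
\begin{proof}
Apply the implicit function theorem, as in \cite[Lemma 3.2]{MT}. The kernel of $P_c$ is given by the two conditions in \eqref{dec}, so Taylor expansion yields $u-\phi_c(\cdot-\xi)=(1-P_{c_1})(u-\phi_{c_1})+O(d^2)$. Translation by $\xi$ multiplies the norm by $e^{-w\xi}$.
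\end{proof}

\begin{lemma}\label{lem:comp}
Let $y$ and $\tilde u$ be continuous in $H^1\cap H^1_w$ and bounded by $B$ in $L^2$ on an interval $[0,t_1]\subset[0,\ell]$. Suppose that $\tilde u$ solves KdV and that
\[
y(t)=e^{-t\partial_x^3}y(0)-\int_0^te^{-(t-s)\partial_x^3}\partial_x(y^2)\dd s+N(t),\qquad\|N(t)\|_{H^1_w}\le N_*.
\]
Then $z=y-\tilde u$ satisfies
\begin{equation}\label{compa}
\|z(t)\|_{L^2_w}\le C\big(\|z(0)\|_{L^2_w}+N_*\big).
\end{equation}
If $\tilde u=\phi_c(x-ct)$ with $c\in K$, then also
\begin{equation}\label{compb}
\|z(t)\|_{H^1_w}\le C\big(\min\{\|z(0)\|_{H^1_w},\,t^{-1/2}\|z(0)\|_{L^2_w}\}+N_*\big).
\end{equation}
The constants depend only on $w,B,\ell$ and $K$.
\end{lemma}
\begin{proof}
We have $\|(y+\tilde u)z\|_{L^1_w}\le2B\|z\|_{L^2_w}$. For a soliton we have $\|\partial_x(2\tilde uz+z^2)\|_{L^1_w}\le C\|z\|_{H^1_w}$. Both claims follow from \eqref{smooth} and Gr\"onwall's lemma with kernel $(t-s)^{-3/4}$.
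\end{proof}

\paragraph{Spectral tools}
Put $V=-u/3$, so that KdV reads $V_t=-V_{xxx}+6VV_x$. Let $\lambda_j=-\kappa_j^2$ be the negative eigenvalues of $L_u=-\partial_x^2+V$ in increasing order, with normalized eigenfunctions $\psi_j$ and $\psi_1>0$. If there are fewer than $j$ of them, we put $\lambda_j=0$. Negative eigenvalues are simple and are conserved by KdV. The \emph{spectral amplitude} is $\cs=-4\lambda_1$. The sharp Lieb--Thirring inequality \cite{LT} reads
\begin{equation}\label{LT}
6\cs^{3/2}+48\sum_{j\ge2}\kappa_j^3\le\|u\|^2 .
\end{equation}
With $R_j$ the reduced resolvent at $\lambda_j<0$, we have
\begin{equation}\label{pert}
\lambda_j(V+g)=\lambda_j+\ip{g\psi_j}{\psi_j}-\ip{g\psi_j}{R_jg\psi_j}+O(\|g\|^3).
\end{equation}
It\^o's formula applies to $\lambda_j(u(t))$ while it is negative, and the KdV terms do not contribute; see Appendix \ref{app}.

\begin{itemize}
\item[\textbf{S2}] \textit{We fix $c_-\in(w^2,c_*)$ and $A>\|\phi_{c_*}\|$, and put $\mu^2=(c_--w^2)/50$,}
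\[
\G=\{u\in H^1:\|u\|\le A,\ \cs\ge c_-,\ \lambda_2\ge-\mu^2\},\qquad K=\big[\tfrac12(w^2+c_-),\,1+(A^2/6)^{2/3}\big].
\]
\end{itemize}
The set $\G$ is invariant under KdV. By \eqref{LT}, $\cs$ lies in the interior of $K$ on $\G$.

\begin{lemma}\label{lem:static}
If $\ip{u-\phi_c}{\phi_c}=0$, then $c\le\cs(u)$. If $u\in\G$, $c\in K$ and $d=\|u-\phi_c\|_{L^2_w}$ is small, then
\[
|\cs-c|\le Cd,\qquad\|(u-\phi_c)\bar\psi_c\|+\|\psi_1-\bar\psi_c\|_{H^2}\le C\sqrt d .
\]
\end{lemma}
\begin{proof}
Put $v=u-\phi_c$. Then $(L_u+c/4)\bar\psi_c=-v\bar\psi_c/3$, so $\ip{L_u\bar\psi_c}{\bar\psi_c}=-c/4-\ip v{\phi_c}/(18\sqrt c)$. The variational principle gives the first claim.

In the second setting, $|\ip v{\phi_c}|\le Cd$. Since $\bar\psi_c^2\le Ce^{wx}$, we also have $\|v\bar\psi_c\|^2\le C\|v\|d\le Cd$. Moreover $\lambda_2\ge-\mu^2$ and $c/4\ge6\mu^2$. Temple's inequality now gives $|\cs-c|\le Cd$, and the spectral theorem gives $\|\psi_1-\bar\psi_c\|\le C\sqrt d$. The eigenvalue equations and $\|V\|\le A$ upgrade this to $H^2$.
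\end{proof}

\section{Deterministic contraction}\label{sec:det}

The result of this section allows a remainder of any size in $L^2$.

\begin{proposition}\label{prop:det}
Assume S2 and put $\alpha=\frac12w(c_--w^2)$. There is a constant $C$, and for each $\ell\ge1$ a constant $\delta_\ell>0$, with the following property. Let $\tilde u$ solve KdV with $\tilde u(0)\in\G\cap H^1_w$. Put $c=\cs(\tilde u(0))$ and suppose that $d=\|\tilde u(0)-\phi_c\|_{L^2_w}\le\delta_\ell$. Then there is $\xi$ with $|\xi-c\ell|\le1$ and
\[
\|\tilde u(\ell,\cdot+\xi)-\phi_c\|_{L^2_w}\le Ce^{-\alpha\ell}d .
\]
\end{proposition}

We recall some classical facts about a Schwartz potential $U$ \cite{DT,GGKM}. Let $g>0$ solve $g''=(U+k^2)g$ with $k>0$, and let $n=g'/g$, so that $U=n'+n^2-k^2$. The Darboux transform $U-2n'$ is Schwartz, and it is reflectionless if $U$ is. If $g$ is the ground state, the transform deletes the lowest eigenvalue and preserves the rest of the spectrum.

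If $U$ solves KdV and $g$ is an eigenfunction or a Jost solution, then with a suitable normalization
\begin{equation}\label{lax}
g_t=(2U-4k^2)g_x-U_xg .
\end{equation}
Hence $n_t=-n_{xxx}+6(n^2-k^2)n_x$. This equation is invariant under $n\mapsto-n$, so the Darboux transform solves KdV too.

When $-k^2$ lies below the spectrum, $g_\pm$ denote the positive Jost solutions that behave like $e^{\pm kx}$ at $\mp\infty$, and $n_\pm=g_\pm'/g_\pm$. The functions $n_\pm\mp k$ are Schwartz. We call $r=n_-+k$ the \emph{Gardner variable at level $k$}.

\begin{lemma}\label{lem:gard}
Let $U$ be Schwartz with $\|U\|\le A$ and $-\partial_x^2+U\ge-\mu^2$. Let $k\ge2\mu$ lie in a bounded set. Then
\[
\|n_\pm\mp k\|+\|n_\pm\|_\infty\le C,\qquad C^{-1}\|U\|_{L^2_w}\le\|r\|_{H^1_w}\le C\|U\|_{L^2_w}.
\]
If $U$ solves KdV and $p=p(x-ct)$ is bounded together with its derivatives, then
\begin{equation}\label{vir}
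\frac{\mathrm d}{\mathrm dt}\int pr^2=\int p'''r^2-\int p'\big[3r_x^2+(c+3r^2-8kr)r^2\big].
\end{equation}
\end{lemma}
\begin{proof}
Squaring the Riccati equation gives
\begin{equation}\label{GL}
\|U\|^2=\int(n_\pm')^2+(n_\pm^2-k^2)^2 .
\end{equation}
This bounds the total variation of $n_\pm^3/3-k^2n_\pm$, and hence $\|n_\pm\|_\infty$.

Where $n_+\ge-5k/6$, we have $|n_+-k|\le6|n_+^2-k^2|/k$. Let $\tilde n_+$ be the corresponding function at level $\tilde k=2k/3>\mu$. The Wronskian of the two Jost solutions vanishes at $-\infty$ and is monotone, which gives $\tilde n_+\le n_+$. Where $n_+<-5k/6$, we therefore have
\[
|n_+-k|\le|\tilde n_+|+k\le8(\tilde n_+^2-\tilde k^2)/k.
\]
Thus \eqref{GL} at the two levels bounds $\|n_+-k\|$. Reflection gives the bound for $n_-$.

Since $U=r'+(r-2k)r$, we have $r(x)=-\int_x^\infty\exp\big(\int_x^y(r-2k)\big)U(y)\dd y$. The kernel is at most $\exp(-2k(y-x)+\|r\|\sqrt{y-x})$. Young's inequality gives $\|r\|_{L^2_w}\le C\|U\|_{L^2_w}$, and the equation gives the remaining bounds. Finally, $r_t=-r_{xxx}+6(r^2-2kr)r_x$, and \eqref{vir} follows by integration by parts.
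\end{proof}

The point of \eqref{vir} is that
\begin{equation}\label{sign}
3r^2-8kr\ge-\tfrac{16}3k^2\qquad\text{for all }r\in\R.
\end{equation}

Next we remove the ground state. Put $\kappa=\kappa_1$, $m=-\psi_1'/\psi_1$ and $\hat V=V+2m'$. Then
\begin{equation}\label{darb}
V=m^2-m'-\kappa^2,\qquad\hat V=m^2+m'-\kappa^2,\qquad\int(m')^2+(m^2-\kappa^2)^2=\|V\|^2-\tfrac83\kappa^3 .
\end{equation}
In particular $\|\hat V\|\le\|V\|$, and $\|m\|_\infty+\|m'\|$ is bounded in terms of $\|V\|$.

\begin{lemma}\label{lem:darb}
Let $u\in\G$ be Schwartz and put $V_0=-2\kappa^2\sech^2\kappa x$. If $\psi_1$ attains its maximum in $[-1,1]$, then $\|\hat V\|_{L^2_w}\le C\|V-V_0\|_{L^2_w}$. If it attains its maximum at $0$, then also $\|V-V_0\|_{L^2_w}\le C\|\hat V\|_{L^2_w}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:gard} applies to $\hat V$ at level $\kappa$. The function $1/\psi_1$ solves $g''=(\hat V+\kappa^2)g$ and grows at both ends. Hence $1/\psi_1=g_++g_-$ after multiplying $g_\pm$ by positive constants. The quotient $g_+/g_-$ increases from $0$ to $\infty$; let it equal $1$ at $x_0$. For $x_0\le y\le x$ we have $\psi_1(x)/\psi_1(y)\le2g_+(y)/g_+(x)$, and so
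\begin{equation}\label{ratio}
\psi_1(x)/\psi_1(y)\le C\exp\big(-\kappa|x-y|+C\sqrt{|x-y|}\big).
\end{equation}
The same holds for $x\le y\le x_0$. Every maximum point of $\psi_1$ is therefore within distance $C$ of $x_0$, so $|x_0|\le C$. Since $m$ is bounded, \eqref{ratio} holds whenever $y$ lies between $0$ and $x$.

Put $m_0=\kappa\tanh\kappa x$, $\rho=m-m_0$ and $\chi=\psi_1\sech\kappa x$. Then $\chi$ satisfies \eqref{ratio} with $2\kappa$ in place of $\kappa$, and $2\kappa\ge\sqrt{c_-}>w$. From \eqref{darb},
\[
(\rho\chi)'=-\chi(V-V_0),\qquad(\rho/\chi)'=\hat V/\chi,\qquad\hat V+(V-V_0)=2(m+m_0)\rho .
\]
Integrate the first identity from $+\infty$ when $x>0$, and from $-\infty$ when $x<0$. Young's inequality gives $\|\rho\|_{L^2_w}\le C\|V-V_0\|_{L^2_w}$. If the maximum is at $0$, then $\rho(0)=0$, and integrating the second identity from $0$ gives $\|\rho\|_{L^2_w}\le C\|\hat V\|_{L^2_w}$. The third identity yields both claims.
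\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
By \eqref{compa} and density, we may assume that $\tilde u(0)$ is Schwartz. This may enlarge $\G$ slightly, for which all the inequalities used leave room. If $\delta_\ell$ is small, \eqref{compa} and Lemma \ref{lem:static} show that the maximum points of $\psi_1(t)$ lie within distance $1$ of $ct$ for $t\le\ell$.

Let $r$ be the Gardner variable of $\hat V$ at level $k=2\mu$, and put $z=e^{w(x-ct)}r$. By Lemmas \ref{lem:gard} and \ref{lem:darb}, $z$ is bounded in $H^1$ on $[0,\ell]$ and $\|z(0)\|\le Cd$. We may thus let $p$ tend to $e^{2w(x-ct)}$ in \eqref{vir}. With \eqref{sign}, this gives
\[
\frac{\mathrm d}{\mathrm dt}\|z\|^2\le-6w\|z_x\|^2-2w\big(c-w^2-\tfrac{64}3\mu^2\big)\|z\|^2\le-6w\|z_x\|^2-2\alpha\|z\|^2 .
\]
Hence $\|z(t_1)\|_{H^1}\le Ce^{-\alpha\ell}d$ for some $t_1\in[\ell-1,\ell]$. Let $\xi_1$ be a maximum point of $\psi_1(t_1)$. The two lemmas give $\|\tilde u(t_1,\cdot+\xi_1)-\phi_c\|_{L^2_w}\le Ce^{-\alpha\ell}d$. Now apply \eqref{compa} on $[t_1,\ell]$ and take $\xi=\xi_1+c(\ell-t_1)$.
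\end{proof}

\section{Weighted norm control}\label{sec:loc}

Let $t_\G$ be the first time at which one of the three inequalities defining $\G$ becomes an equality. Before $t_\G$, and while $\|v\|_{H^1_w}$ is small, Lemma \ref{lem:static} keeps $c$ inside $K$. Lemma \ref{lem:mod} then continues \eqref{dec} uniquely. For small $\eta$, let $t_\eta$ be the first time $t\le t_\G$ at which $\|v\|_{H^1_w}=\eta$, with $t_\eta=\infty$ if there is none. Put $\varrho_\eta=t_\eta\wedge t_\G$. Then
\begin{equation}\label{order}
\varrho_\eta\le\tst(\eta),\qquad\text{and}\qquad\tst(\eta)\le t_{\eta'}\quad\text{for }\eta<\eta'.
\end{equation}

\begin{proposition}[Short-time exit]\label{prop:loc}
Assume S1 and S2, and let $\gamma\in(0,1)$. There are an integer $\ell\ge2$ and a constant $C$ such that the following holds for $C(\sigma+\epsilon)\le\eta\le1/C$ and all integers $n\ge0$. On the event $\{n<\varrho_\eta\}$, with $c=\cs(u(n))$,
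\begin{align}
\Pb\big[n+\ell\le t_\eta\le n+\ell+1\,\big|\,\mathcal F_n\big]&\le h((1-\gamma)\eta,c),\label{up}\\
\Pb\big[\varrho_\eta\le n+\ell,\ |\cs(u(\varrho_\eta))-c|\le C\eta\,\big|\,\mathcal F_n\big]&\ge h((1+\gamma)\eta,c).\label{low}
\end{align}
For $n=0$, the bound \eqref{up} holds for $\Pb[t_\eta\le\ell+1]$. In particular, for $T\ge1$,
\begin{equation}\label{tube}
\Pb[t_\eta\le T]\le Te^{-\delta\eta^2/\sigma^2}.
\end{equation}
\end{proposition}

\begin{proof}
Condition on $\mathcal F_n$, and move the origin of time and space to $(n,\xi(n))$. We consider times $t\le\ell+1$. Put $\phi(t)=\phi_c(\cdot-ct)$. By Lemma \ref{lem:static}, $\|u(0)-\phi_c\|_{H^1_w}\le C\eta$. In this proof, only constants with a subscript $\ell$ depend on $\ell$. We fix $\ell$ first, then $B$, then $\delta_0$, and finally the constant in the statement.

\emph{Step 1: the Gaussian part.} Let $Y$ solve
\[
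\mathrm dY=-(Y_{xxx}+2(\phi Y)_x)\dd t+\phi\dd W,\qquad Y(0)=0 .
\]
By translation invariance of the noise, $X(t)=(1-P_c)Y(t,\cdot+ct)$ has the law of $X_c$. Energy estimates give $\|e^{t\mathcal L_c}\|\le e^{Ct}$ on $H^1$ and on $H^1_w$, so the tail bound for convolutions applies to $Y$ in both spaces.

Let $\varrho'$ be the minimum of $\varrho_\eta$ and the first time at which $\|u-\phi\|_{H^1_w}=\eta^{3/4}$. Put
\[
Z(t)=\sigma\int_0^te^{-(t-s)\partial_x^3}1_{\{s\le\varrho'\}}(u-\phi)\dd W_s.
\]
Let $\Omega_0$ be the event that $\sigma\|Y\|_{H^1}+\sigma\|Y\|_{H^1_w}\le B\eta$ and $\|Z\|_{H^1_w}\le\eta^{3/2}$ on $[0,\ell+1]$. For $B$ large and $\eta$ small,
\begin{equation}\label{om}
\Pb[\Omega_0^c]\le C_\ell e^{-\delta_\ell B^2\eta^2/\sigma^2}+C_\ell e^{-\delta_\ell\eta^{3/2}/\sigma^2}\le h(3\eta,c).
\end{equation}

We now work on $\Omega_0$. Up to time $\varrho'$, the function $y=u-\sigma Y$ satisfies the equation of Lemma \ref{lem:comp}, with $\|y\|\le A+1$ and
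\[
N(t)=Z(t)+\int_0^te^{-(t-s)\partial_x^3}\Big[\epsilon fu-\partial_x\big(2\sigma Y(u-\phi)-\sigma^2Y^2\big)\Big]\dd s .
\]
We use \eqref{smooth} and $\|\partial_x(Yg)\|_{L^1_w}\le C\|Y\|_{H^1}\|g\|_{H^1_w}$ to find
\[
\|N\|_{H^1_w}\le C_\ell\big(\eta^{3/2}+\epsilon+B\eta^{7/4}+B^2\eta^2\big)\le\delta_0\eta .
\]
Here $\delta_0$ may be as small as we wish. By \eqref{compb}, $\|u-\phi\|_{H^1_w}\le(C_\ell+B)\eta<\eta^{3/4}$. Hence these bounds hold up to $\varrho_\eta\wedge(\ell+1)$. By Lemma \ref{lem:static}, $\cs$ stays within $C_\ell B\eta$ of $c$ until then.

\emph{Step 2: contraction.} Apply Proposition \ref{prop:det} at time $\ell-1$ to the KdV solution with initial value $u(0)$, and compare this solution with $y$ by \eqref{compa}. For some $|s|\le1$ we get
\[
\|y(\ell-1,\cdot+c(\ell-1))-\phi_c(\cdot-s)\|_{L^2_w}\le(Ce^{-\alpha\ell}+C_\ell\delta_0)\eta .
\]
Restart the equation for $y$ at time $\ell-1$ and apply \eqref{compb} on an interval of length two. For $t\in[\ell,\ell+1]$ with $t\le\varrho_\eta$, this gives
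\[
u(t,\cdot+ct)=\phi_c(\cdot-s)+\sigma Y(t,\cdot+ct)+e(t),\qquad\|e(t)\|_{H^1_w}\le(Ce^{-\alpha\ell}+C_\ell\delta_0)\eta .
\]
Comparison with Step 1 shows that $|s|\le C_\ell B\eta$. Since $(1-P_c)\partial_x\phi_c=0$, Lemma \ref{lem:mod} yields
\begin{equation}\label{gauss}
\big|\,\|v(t)\|_{H^1_w}-\sigma\|X(t)\|_{H^1_w}\big|\le\gamma\eta/4
\end{equation}
for these $t$, provided that $\ell$ is large and $\delta_0,\eta$ are small. If $n=0$, then $u(0)=\phi_c$. In that case \eqref{compb} gives \eqref{gauss} directly, for all $t\le\varrho_\eta\wedge(\ell+1)$.

\emph{Step 3: tails.} By Lemma \ref{lem:basic}(ii), all variances of $\ip{X(t)}g_{H^1_w}$ with $\|g\|_{H^1_w}=1$ are at most $\Lambda(c)$. Borell's inequality gives
\[
\Pb\Big[\sup_{t\le\ell+1}\|X(t)\|_{H^1_w}\ge z\Big]\le e^{-(z-C_\ell)^2/2\Lambda(c)},\qquad z\ge C_\ell .
\]
Take $z=(1-\gamma/4)\eta/\sigma$, which is large. With \eqref{om} and \eqref{gauss}, this proves \eqref{up}.

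For $\ell$ large, some unit vector $g$ gives $\ip{X(\ell)}g_{H^1_w}$ a variance of at least $(1-\gamma/4)\Lambda(c)$. So the event $\Omega_0\cap\{\sigma\|X(\ell)\|_{H^1_w}>(1+\gamma/4)\eta\}$ has probability at least $h((1+\gamma)\eta,c)$. On this event \eqref{gauss} excludes $\varrho_\eta>\ell$, which proves \eqref{low}. Summing \eqref{up} over $n$ gives \eqref{tube}.
\end{proof}

\section{Control of the second eigenvalue}\label{sec:eig}

\begin{proposition}\label{prop:eig}
Assume S1 and S2, and fix $E,S$. Consider the probability that $\lambda_2(u)$ reaches $-\mu^2$ at a time $t\le T$, while $\cs\ge c_-$ on $[0,t]$. It tends to zero as $\sigma+\epsilon\to0$, uniformly over $T\le S\sigma^{-2}$ and over $f$ satisfying \eqref{force}(b).
\end{proposition}

The three lemmas below concern a Schwartz solution $V$ of KdV with $\|V(0)\|_{H^1}\le B$, and a threshold $\nu>0$. Their constants depend only on $B$ and $\nu$. The conservation laws give $\|V(t)\|_{H^1}\le C$, and \eqref{LT} bounds the number of $\kappa_j>\nu/4$.

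\begin{lemma}\label{lem:lines}
There is a set $\mathcal Y$ of at most $C$ points such that, for $\kappa_j>\nu$, $T\ge1$ and $0\le t\le T$,
\[
\psi_j^2(t,x)\le C\exp\big(CT^{2/3}-\nu\dist(x-4\kappa_j^2t,\mathcal Y)\big).
\]
\end{lemma}
\begin{proof}
Drop the index $j$ and put $\Theta=\psi^2+\psi_x^2>0$. Let $\mathcal Y$ be a maximal $1$-separated subset of $\{|V(0,\cdot)|\ge\nu^2/2\}$. The $H^1$-bound limits its cardinality. At distance more than $1$ from $\mathcal Y$ we have $V(0)+\kappa^2\ge\nu^2/2$. The maximum principle and the eigenvalue equation then give $\Theta(0,x)\le Ce^{-\nu\dist(x,\mathcal Y)}$.

Put $\mathcal D=\partial_t+4\kappa^2\partial_x$. By \eqref{lax},
\[
\mathcal D\psi=2V\psi_x-V_x\psi,\qquad\mathcal D\psi_x=V_x\psi_x+2V(V+\kappa^2)\psi-V_{xx}\psi .
\]
The functions $\partial_x\log\Theta$, $\omega=\psi\psi_x/\Theta$ and $\omega_x$ are bounded, because $|\psi_{xx}|\le C|\psi|$. Therefore
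\[
\mathcal D\log\Theta=-2(V_x\omega)_x+O(|V|+|V_x|).
\]
Average $\log\Theta$ against a smooth bump of mass one and width $R\ge1$ that is centered at $x+4\kappa^2t$. By Cauchy--Schwarz, the average has time derivative $O(R^{-1/2})$. It differs from the value at the center by $O(R)$. Taking $R=T^{2/3}$ gives $\log\Theta(t,x+4\kappa^2t)\le\log\Theta(0,x)+CT^{2/3}$.
\end{proof}

Let $V^{(0)}=V$, and let $V^{(i)}=V^{(i-1)}+2m_i'$ be the result of deleting the lowest eigenvalue as in \eqref{darb}. Stop at the index $N\le C$ at which all $\kappa_i>\nu/4$ have been deleted. Let $r$ be the Gardner variable of $V^{(N)}$ at level $\nu/2$. By Lemma \ref{lem:gard}, $\|r\|\le C$.

\begin{lemma}\label{lem:cpt}
There are $R,\delta>0$ such that, for $\nu\le k\le2\kappa_1$ and all $t,x$,
\[
\int_{|y-x|<R}\Big(r^2+\sum_{\kappa_i>k}\psi_i^2\Big)\dd y\le\delta\qquad\text{implies}\qquad|V(t,x)|\le3k^2 .
\]
\end{lemma}
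\begin{proof}
Otherwise there is a sequence of counterexamples with $x=0$, $R\to\infty$ and $\delta\to0$. By \eqref{darb}, we may assume that $N$ is constant, that $k$ and the $\kappa_i$ converge, and that $V$ and the $m_i$ converge locally uniformly. Call the limit of $V$ by the name $U$. The potentials $V^{(N)}=r'+r^2-\nu r$ tend to zero as distributions.

The relations \eqref{darb} pass to the limit. They show that $U$ is obtained from the zero potential by $N$ Darboux transformations, with the positive solutions $\exp\int m_i$. So $U$ is Schwartz and reflectionless. For $g\in C_c^\infty$, we have along the sequence
\[
\ip{(-\partial_x^2+V)g}g\ge-k^2\|g\|^2-C\sum_{\kappa_i>k}\ip g{\psi_i}^2,
\]
and the sum tends to zero. Hence $-\partial_x^2+U\ge-k^2$.

Every reflectionless potential is nonpositive, since it equals $-4\sum\kappa_j\psi_j^2$ in terms of its own spectral data \cite{GGKM}. This applies to $U$ and, if $U\ne0$, to $\hat U$. By \eqref{darb}, $U=2m^2-\hat U-2\kappa_1(U)^2\ge-2k^2$. Thus $|U(0)|\le2k^2$, a contradiction.
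\end{proof}

\begin{lemma}\label{lem:avg}
There is $T_0$ such that $\frac1{T_0}\int_0^{T_0}\!\int V^2\psi_j^2\dd x\dd t\le145\kappa_j^4$ whenever $\kappa_j>\nu$.
\end{lemma}
\begin{proof}
Put $\Delta=T_0^{3/4}$ and $c=4\kappa_j^2$. For $y\in\mathcal Y$, use \eqref{vir} with $p=\tanh((x-ct-y)/\Delta)$. We have $|p'''|\le4\Delta^{-2}p'$ and $c-\frac{16}3(\nu/2)^2\ge\frac83\nu^2$. So for large $T_0$, \eqref{sign} gives
\[
\int_0^{T_0}\int_{|x-ct-y|<2\Delta}r^2\dd x\dd t\le C\Delta .
\]
If $\kappa_i>2\kappa_j$, the sets $4\kappa_i^2t+\mathcal Y$ and $ct+\mathcal Y$ have relative speed at least $12\nu^2$. They are within distance $3\Delta$ of each other only during a time $O(\Delta)$.

Lemma \ref{lem:lines} now shows the following. Outside a set of times of measure $O(\Delta)$, Lemma \ref{lem:cpt} applies with $k=2\kappa_j$ at every $x$ within distance $\Delta$ of $ct+\mathcal Y$. At these points $V^2\le144\kappa_j^4$. By Lemma \ref{lem:lines} again, the mass of $\psi_j^2$ elsewhere tends to zero as $T_0\to\infty$. Since $V$ is bounded and $\Delta=o(T_0)$, the claim follows.
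\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eig}]
\emph{Step 1: energy.} For large $C_0$, the functional $\mathcal E=\int(\frac12u_x^2-\frac13u^3)+C_0(1+\|u\|^2)^2$ dominates a multiple of $\|u\|_{H^1}^2+\int|u|^3$. It\^o's formulas for mass and energy are given in \cite[Lemma 2.2]{dBD09}, and the forcing adds the term $\epsilon f\ip{\mathcal E'(u)}u$. They show that the drift of $\mathcal E$ is at most $C(\sigma^2+\epsilon|f|)\mathcal E$. The supermartingale inequality gives $\Pb[\sup_{t\le T}\|u\|_{H^1}\ge B]\le CB^{-2}$. Let $\vartheta$ be the first time at which $t=T$, $\|u\|_{H^1}=B$, $\cs=c_-$ or $\lambda_2=-\mu^2$.

\emph{Step 2: drift.} For $\nu<\mu$, put $F(\lambda)=(-\lambda-\nu^2)_+^3$ and
\[
\Phi(u)=\sum_{j\ge2}F(\lambda_j),\qquad\Gamma(u)=\sum_{j\ge2}F''(\lambda_j)\int V^2\psi_j^2 .
\]
The sums are locally finite. By \eqref{pert}, the Hessian of $\Phi$ with respect to $V$ in a direction $g$ is
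\[
\sum_{j\ge2}F''(\lambda_j)\ip{g\psi_j}{\psi_j}^2+2|F'(\lambda_j)|\ip{g\psi_j}{R_jg\psi_j}.
\]
Expand $R_j$ by the spectral theorem, for $\lambda_j<-\nu^2$. The contribution of $\lambda_1$ is negative. The spectrum at $\lambda\ge-\nu^2$ enters with the factor $2|F'(\lambda_j)|/(\lambda-\lambda_j)\le F''(\lambda_j)$. A pair $2\le i<j$ of eigenvalues below $-\nu^2$ contributes
\[
2\,\frac{F'(\lambda_j)-F'(\lambda_i)}{\lambda_j-\lambda_i}\ip{g\psi_i}{\psi_j}^2\le2F''(\lambda_i)\ip{g\psi_i}{\psi_j}^2 .
\]
So the Hessian is at most $2\sum_{j\ge2}F''(\lambda_j)\|g\psi_j\|^2$. For the forcing term, note that $|F'(\lambda)|\le|\lambda|F''(\lambda)$ and $|\lambda_j|\le\int|V|\psi_j^2\le(\int V^2\psi_j^2)^{1/2}$. With \eqref{HS}, we find that the drift of $\Phi(u)$ is at most $(q(0)\sigma^2+\epsilon|f|)\Gamma(u)$.

\emph{Step 3: averaging.} On the set where $\cs\ge c_-$ and $\lambda_2\ge-\mu^2$, we have $\Gamma=\operatorname{tr}(V^2\tilde F(L_u))$. Here $\tilde F$ is continuous, equals $F''$ on $[-\mu^2,\infty)$, and vanishes below $-2\mu^2$. On $H^1$-bounded subsets, $\tilde F(L_u)$ has bounded rank and is uniformly norm-continuous in $V\in L^\infty$. By interpolation, $\Gamma$ is bounded and uniformly continuous there for the $L^2$-distance.

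Take $T_0$ from Lemma \ref{lem:avg} and put $t_n=nT_0$. On $\{t_n<\vartheta\}$, let $\tilde u$ solve KdV with $\tilde u(t_n)=u(t_n)$. The drift of $\|u-\tilde u\|^2$ is at most $2\|\tilde u_x\|_\infty\|u-\tilde u\|^2+C(\sigma^2+\epsilon)$ before $\vartheta$. The norm of $\tilde u_x$ in $L^4(t_n,t_{n+1};L^\infty)$ is bounded in terms of $B$ and $T_0$ \cite{KPV}. Hence $\Eb[1_{\{t\le\vartheta\}}\|u(t)-\tilde u(t)\|^2]\to0$ as $\sigma+\epsilon\to0$, uniformly in $n$ and $t\in[t_n,t_{n+1}]$.

Lemma \ref{lem:avg}, extended to $H^1$-data by density, gives
\[
\frac1{T_0}\int_{t_n}^{t_{n+1}}\Gamma(\tilde u)\dd t\le145\sum_{j\ge2}F''(\lambda_j)\lambda_j^2\le C_1\big(\Phi(u(t_n))+\nu^3B^2\big).
\]
The constant $C_1$ is absolute. Indeed, $F''(\lambda)\lambda^2\le24(F(\lambda)+\nu^6)$, and by \eqref{LT} at most $B^2\nu^{-3}$ terms are nonzero. Thus $x_n=\Eb\Phi(u(t_n\wedge\vartheta))$ satisfies $x_0=0$ and
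\[
x_{n+1}\le x_n+C_1T_0\Big(q(0)\sigma^2+\epsilon\sup_{t_n\le s\le T}|f(s)|\Big)\big(x_n+\nu^3B^2+o(1)\big).
\]
By \eqref{force}(b), the coefficients with $t_n<T$ sum to at most $C_1(q(0)S+E)+o(1)$. So $\Eb\Phi(u(\vartheta))\le C_2\nu^3B^2+o(1)$, with $C_2$ independent of $\nu$ and $B$. The probability in question is therefore at most
\[
CB^{-2}+C_2\nu^3B^2(\mu^2-\nu^2)^{-3}+o(1).
\]
Let $\sigma+\epsilon\to0$, then $\nu\to0$, and then $B\to\infty$.
\end{proof}

\section{Global control}\label{sec:glob}

By \eqref{pert}, while $\lambda_1<0$,
\begin{equation}\label{csp}
\mathrm d\cs=\big[\tfrac43\epsilon f\ip{\psi_1^2}u+\sigma^2b(u)\big]\dd t+\tfrac43\sigma\ip{u\psi_1^2}{\mathrm dW},\qquad b(u)=\tfrac49\sum_j\ip{q_ju\psi_1}{R_1q_ju\psi_1}.
\end{equation}
Write the last term of $\mathrm d\cs$ as $\sigma a(u)\dd\beta$, where $a(u)=\frac43\ip{Q(u\psi_1^2)}{u\psi_1^2}^{1/2}>0$. When $\lambda_1=0$, put $\mathrm d\beta=\mathrm d\beta_1$. By L\'evy's theorem, $\beta$ is a Brownian motion, and we use it to drive \eqref{cap}. Note that $a(\phi_c)=a(c)$, $b(\phi_c)=b(c)$ and $\ip{\bar\psi_c^2}{\phi_c}=c$.

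\begin{proposition}\label{prop:glob}
Assume S1, and fix $c_-\in(w^2,c_*)$ and $E,S,M>0$. The constant $A$ in S2 can be chosen so that for each $\gamma'>0$ there is a constant $C$ with the following property. Let $C\le T\le S\sigma^{-2}$ and $\epsilon,\eta\le1/C$, and assume \eqref{force}. Then, outside an event of probability $e^{-M/(\sigma^2T)}$,
\[
\|u\|<A,\qquad\lambda_2>-\mu^2,\qquad|\cs-\ca|<\gamma'\qquad\text{on }[0,T\wedge\varrho_\eta].
\]
\end{proposition}

Put $\mathcal R=\|u\|^2-6\cs^{3/2}$. By \eqref{LT}, $\mathcal R\ge48\kappa_2^3$. The gradient of $\mathcal R$ is $2(u-6\sqrt{\cs}\,\psi_1^2)$.

\begin{lemma}\label{lem:coef}
There is a function $\omega$ with $\omega(0+)=0$ such that, for $t\le\varrho_\eta$,
\[
|\ip{\psi_1^2}u-\cs|+|a(u)-a(\cs)|+|b(u)-b(\cs)|\le\omega(\eta),\qquad\|u(u-6\sqrt{\cs}\,\psi_1^2)\|_{L^1}\le\mathcal R+C\sqrt\eta .
\]
\end{lemma}
\begin{proof}
Translate so that $\xi=0$. Lemma \ref{lem:static} gives $\|u\psi_1-\phi_c\bar\psi_c\|+\|u\psi_1^2-\phi_c\bar\psi_c^2\|_{L^1}\le C\sqrt\eta$. With \eqref{HS}, this handles the first two terms.

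For $b$, take a sequence with $\eta\to0$ along which $c$ converges. Then $u\to\phi_c$ in $L^2_{\mathrm{loc}}$, so the operators $L_u$ converge in the strong resolvent sense. The eigenvalue $\lambda_1$ converges and is uniformly isolated. Hence $R_1\to R_c$ strongly and boundedly, and $b(u)\to b(c)$ by dominated convergence in $j$.

Finally, $u-6\sqrt{\cs}\,\psi_1^2=v+O(\sqrt\eta)$ in $L^2$, while $\|\phi_cv\|_{L^1}\le C\eta$ and $\|v\|^2=\|u\|^2-6c^{3/2}=\mathcal R+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glob}]
Since $\sigma^2T\le S$, constant factors in front of $e^{-M/(\sigma^2T)}$ can be absorbed by increasing $M$. We treat the three bounds in turn.

The drift of $\log\|u\|^2$ is at most $2\epsilon|f|+q(0)\sigma^2$, and its quadratic variation grows at a rate at most $4q(0)\sigma^2$. The martingale tail bound gives the first claim for large $A$.

For the amplitude, we may assume that $\gamma'<c_-/2$. Stop at $T\wedge\varrho_\eta$, or when $|\cs-\ca|=\gamma'$. Both processes then stay in a compact subset of $(0,\infty)$. Put $z=D(\cs)-D(\ca)$. By \eqref{cap}, \eqref{csp} and Lemma \ref{lem:coef}, the drift of $z$ is at most $C(\sigma^2+\epsilon|f|)(|z|+\omega(\eta))$ in modulus. Its martingale part is $\mathcal M=\sigma\int(a(u)/a(\cs)-1)\dd\beta$, with quadratic variation at most $C\omega(\eta)^2\sigma^2T$. Gr\"onwall's lemma gives $\sup|z|\le C(\omega(\eta)+\sup|\mathcal M|)$. For small $\eta$, the difference therefore reaches $\gamma'$ with probability at most $2\exp(-\delta/(\omega(\eta)^2\sigma^2T))$, which suffices.

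For $\lambda_2$, put $y=\mathcal R+\sqrt\eta+\sigma^2T$, so that $y(0)=\sqrt\eta+\sigma^2T$. Lemma \ref{lem:coef} and \eqref{HS} apply before $\varrho_\eta$. They show that $\log y$ has drift at most $C(\epsilon|f|+\sigma^2/y)\le C(\epsilon|f|+1/T)$, and quadratic variation at most $C\sigma^2T$. If $\lambda_2$ reaches $-\mu^2$, then $y\ge48\mu^3$. When $\sqrt\eta+\sigma^2T$ is small, this has probability at most
\[
2\exp\Big(-\frac{\delta}{\sigma^2T}\log^2\frac{\delta}{\sqrt\eta+\sigma^2T}\Big).
\]
This suffices if $\eta$ is small and $\sigma^2T\le s_0$, for a suitable constant $s_0$. We take $C\ge1/s_0$. If $\sigma^2T>s_0$, then \eqref{force}(b) holds and $\sigma^2\le S/C$. For large $C$, Proposition \ref{prop:eig} bounds the probability by $e^{-M/s_0}\le e^{-M/(\sigma^2T)}$.
\end{proof}

\section{Nonlinear stability and exit}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
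Call a number \emph{negligible} if it is at most a fixed multiple of $e^{-M'/(\sigma^2T)}$, where $M'$ is large in terms of $M$ and $S$. Call an event negligible if its probability is. Since $C\le T\le S\sigma^{-2}$, every term $Te^{-\delta/\sigma^2}$ is negligible once $C$ is large. Write $\theta_\pm=\theta(w^2\pm\gamma)$ and $\Pi=\Pb[\tst(\eta)<T]$.

\emph{Step 1: absorption.} Apply \eqref{tube} and Proposition \ref{prop:glob} with the weight $w/2$, with $c_-=w^2-2\gamma$ and $\gamma'=\gamma$, and with a small fixed radius. Outside a negligible event, $|\cs-\ca|<\gamma$ on $[0,T\wedge t_\G]$, and $t_\G\le T$ can only be caused by $\cs=w^2-2\gamma$. So if $\theta_-\le T$, then $\cs<w^2$ at time $\theta_-$. But any decomposition \eqref{dec} for the weight $w$ has $w^2<c\le\cs$, by Lemma \ref{lem:static}. Outside a negligible event we conclude that
\begin{equation}\label{absorb}
\theta_-\le T\quad\text{implies}\quad\tst(\infty)<T .
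\end{equation}

\emph{Step 2: constants.} From now on we use the weight $w$ and $c_-=w^2+\gamma/2$. Take $A$ from Proposition \ref{prop:glob}, and take $\ell$ from Proposition \ref{prop:loc} with tolerance $\gamma/8$. Since $\Lambda$ is positive and continuous on $K$, we can fix $\gamma'\le\gamma/8$ such that, for $\eta/\sigma$ large,
\begin{equation}\label{slack}
h(x_1\eta,c)\le\frac{\gamma}{(\ell+1)^2}\,h(x_2\eta,c')\qquad\text{if }c,c'\in K,\quad|c-c'|\le2\gamma',\quad\tfrac12\le x_2\le x_1-\tfrac\gamma2\le2 .
\end{equation}
Let $\mathcal B$ be the union of the exceptional events of Step 1 and of Proposition \ref{prop:glob}, together with the following event: for some integer $n\le T$, we have $\ca(n)\in K$ and $\ca$ moves by more than $\gamma'$ on $[n,n+\ell+1]$. This last event has probability at most $CTe^{-\delta/\sigma^2}$, so $\mathcal B$ is negligible. Outside $\mathcal B$,
\begin{equation}\label{alive}
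t_\G=\varrho_\eta\le T\quad\text{implies}\quad\cs(u(t_\G))=c_-\ \text{ and }\ \theta_+<t_\G.
\end{equation}
In Steps 3 and 4 we assume that $\eta\le\eta_0$, where $\eta_0$ is so small that both propositions apply to radii up to $2\eta_0$. All sums run over the integers $0\le n<T-\ell$.

\emph{Step 3: upper bound.} Put $\pi_n=1_{\{n<\varrho_\eta\}}h((1-\gamma/8)\eta,\cs(u(n)))$ and $\Sigma=\sum\pi_n$. Outside $\mathcal B$ and on $\{\theta_+>T\}$, two things hold. First, $\Sigma\le\gamma I((1-\gamma)\eta)$, by \eqref{slack}. Second, $\tst(\eta)<T$ implies $t_\eta<T$, by \eqref{order} and \eqref{alive}.

The event $\{t_\eta<T\}$ is covered by the events in \eqref{up}. On $\{\Sigma\le\gamma\}$, every $n$ satisfies the $\mathcal F_n$-measurable condition $\pi_0+\dots+\pi_n\le\gamma$. Therefore
\[
\Pb[t_\eta<T,\ \Sigma\le\gamma]\le\Eb\sum\pi_n1_{\{\pi_0+\dots+\pi_n\le\gamma\}}\le\Eb[\gamma\wedge\Sigma].
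\]
Up to negligible terms, this gives
\[
\Pi\le\Pb[\theta_+\le T\text{ or }\Sigma>\gamma]+\Eb[\gamma\wedge\Sigma]\le p_++\gamma p_+ .
\]

\emph{Step 4: lower bound.} Put $\eta'=(1+\gamma/8)\eta$ and $\varrho=\varrho_{\eta'}$, and define $\mathcal B$ with the radius $\eta'$. Let
\[
\pi_n=1_{\{n<\varrho,\ \cs(u(n))\ge c_-+\gamma/4\}}\,h\big((1+\gamma/2)\eta,\cs(u(n))\big).
\]
Since $(1+\gamma/8)^2\le1+\gamma/2$ and $\eta$ is small, \eqref{low} gives
\[
\Eb\sum\pi_n\le\sum\Pb\big[n<\varrho\le n+\ell,\ \cs(u(\varrho))>c_-\big]\le\ell\,\Pb\big[\varrho<T,\ \cs(u(\varrho))>c_-\big]\le\ell\,(\Pi+\Pb[\mathcal B]).
\]
The last inequality uses \eqref{order} and \eqref{alive}.

Now suppose that $\tst(\eta)\ge T$ and that $\mathcal B$ does not occur. Then $\theta_->T$ by \eqref{absorb}, and $\varrho\ge T\wedge\theta_+$ by \eqref{order} and \eqref{alive}. Given $t<T\wedge\theta_+$, let $n$ be the largest integer with $n\le t$ and $n<T-\ell$. Then $|\cs(u(n))-\ca(t)|\le2\gamma'$, so the indicator in $\pi_n$ equals one. Each $n$ arises from a set of $t$ of length at most $\ell+1$. Hence \eqref{slack} gives $I((1+\gamma)\eta)\le(\gamma/\ell)\sum\pi_n$. We conclude that
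\[
p_-\le\Pi+\Pb[\mathcal B]+\frac\gamma\ell\,\Eb\sum\pi_n\le(1+\gamma)(\Pi+\Pb[\mathcal B]),
\]
which implies the lower bound.

\emph{Step 5: $\eta>\eta_0$.} By \eqref{tube}, the event $\{t_{\eta_0}\le T\}$ is negligible. Outside this event and $\mathcal B$, we have $\tst(\eta)\ge\varrho_{\eta_0}\ge T\wedge\theta_+$. This gives the upper bound. On the same set $\ca\in K$ up to time $T\wedge\theta_+$, so $I((1+\gamma)\eta)\le Te^{-\delta/\sigma^2}$ is negligible. The lower bound now follows from \eqref{absorb}.
\end{proof}

\section{Asymptotics of the exit time}\label{sec:cons}

It remains to study the scalar equation \eqref{cap}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix an admissible $\gamma<c_0-w^2$. By Lemma \ref{lem:basic}(iii),
\[
\log\ca(t)=\log c_*+\tfrac43\epsilon\int_0^tf+O(\sigma^2t)+\sigma\mathcal M_t .
\]
The quadratic variation of the martingale $\mathcal M$ grows at a rate at most $C$. While $\ca\ge w^2/2$, it grows at a rate at least $\delta$.

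Let $\sigma^2T\le s_1$, with $s_1$ small. Then $\ca$ leaves $(w^2+\gamma,2c_*e^{4E/3})$ by time $T$ with probability at most $2e^{-\delta/(\sigma^2T)}\le\frac12$. Writing $\mathcal M$ as a time-changed Brownian motion, we also get $\Pb[\theta(w^2-\gamma)\le T]\ge\delta e^{-C_1/(\sigma^2T)}$. Consequently,
\[
p_+\le2e^{-\delta/(\sigma^2T)}+Te^{-\delta\eta^2/\sigma^2},\qquad p_-\ge\max\Big\{\delta e^{-C_1/(\sigma^2T)},\ \tfrac12\min\{1,Te^{-C\eta^2/\sigma^2}\}\Big\}.
\]
Apply Theorem \ref{thm:main} with $M=2C_1$, and decrease $s_1$ so that \eqref{force}(a) holds and the error term is at most $p_-/4$. This proves both bounds for $C\le T\le s_1\sigma^{-2}$, a nonempty range because $\sigma$ is small.

For larger $T$, the upper bound is trivial and the lower bound follows by monotonicity in $T$. For $1\le T\le C$, the upper bound follows by monotonicity as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
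Since $\epsilon=0$, the process $\ca(t)$ has the law of $\mathcal C(\sigma^2t)$.

(i) Put $s=\sigma^2T$, and pass to a subsequence along which $\eta^2T\to z\in[0,\infty]$. The process $D(\mathcal C)$ is a Brownian motion with a locally bounded drift, and $D(\infty)=\infty$. By Schilder's theorem, $\mathcal C$ reaches a given level $c$ by time $s$ with probability $\exp(-(D(c)^2+o(1))/2s)$. The same rate is approached by paths that move straight to $c$ and stay near $c$ during a small final fraction of the time.

Suppose first that $0<z<\infty$. Then $s\log T\to0$. Bound $I$ above by $T$ times the maximum of its integrand, and partition the range of $\mathcal C$ into short intervals. Bound $I$ below using the paths just described. This gives
\[
\lim s\log p_\pm=-\min\Big\{\frac{D(w^2\pm\gamma)^2}2,\ \inf_{c\ge w^2+\gamma}\Big[\frac{D(c)^2}2+\frac{(1\mp\gamma)^2z}{2\Lambda(c)}\Big]\Big\}.
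\]
Apply Theorem \ref{thm:main} with $M>D(w^2-\gamma)^2$, and let $\gamma\to0$.

If $z=\infty$, then $s\log I\to-\infty$ on paths that stay bounded, because $\log T=o(\eta^2/\sigma^2)$. So $s\log p_\pm\to-D(w^2\pm\gamma)^2/2$. The infimum in the theorem is $(1+o(1))D(w^2)^2/2s$, and the claim follows.

If $z=0$, then $\eta^2/\sigma^2=o(1/s)$. Both the error term of Theorem \ref{thm:main} and the probability that $\ca$ leaves a fixed neighborhood of $c_*$ can then be ignored. So $\log p_\pm=-(1+o(1))(1\mp\gamma)^2\eta^2/(2\sigma^2\Lambda(c_*))$. By the continuity of $\Lambda$, the infimum in the theorem is $(1+o(1))\eta^2/(2\sigma^2\Lambda(c_*))$, and the claim follows again.

(ii) Take $T=S\sigma^{-2}$, and let $\tau'$ be the minimum of $S$ and the time at which $\mathcal C$ hits $w^2+\gamma$. For finite $y$,
\[
I((1\mp\gamma)\eta)=\sigma^{-2}\int_0^{\tau'}\sigma^{(1\mp\gamma)^2y^2/(2\Lambda(\mathcal C(\tau)))+o(1)}\dd\tau .
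\]
This tends to infinity if $\max_{[0,\tau']}\Lambda(\mathcal C)>(1\mp\gamma)^2y^2/4$, and to zero if the reverse strict inequality holds. For $y=\infty$ it tends to zero.

We exclude the countably many $y$ for which $y^2/4$ is a local maximum value of $\Lambda$. A nondegenerate diffusion immediately visits both sides of any point that it hits. So the hitting times with tolerance $\gamma$ converge almost surely to $\tau_y$ as $\gamma\to0$. In Theorem \ref{thm:main}, let $\sigma\to0$, and then $\gamma\to0$ and $M\to\infty$. We obtain
\[
\Pb[\tau_y<S]\le\liminf\Pb[\sigma^2\tst(\eta)<S]\le\limsup\Pb[\sigma^2\tst(\eta)<S]\le\Pb[\tau_y\le S].
\]
Finally, $2b(c)/a(c)^2\sim1/(6c)$ as $c\to\infty$, by Lemma \ref{lem:basic}(iii). The scale function of $\mathcal C$ is therefore unbounded at infinity, and $\mathcal C$ hits $w^2$ almost surely.
\end{proof}

\appendix
\section{Technical proofs}\label{app}

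\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) Let $p=e^{2wx}/(1+\delta e^{2wx})$, so that $0\le p'\le Cp$ and $|p'''|\le Cp$ uniformly in $\delta$. Mollification justifies the identity
\[
\mathrm d\!\int pu^2=\int\Big(-3p'u_x^2+p'''u^2+\tfrac43p'u^3+(2\epsilon f+q(0)\sigma^2)pu^2\Big)\dd x\dd t+2\sigma\ip{pu^2}{\mathrm dW}.
\]
Stop when $\|u\|_{H^1}$ reaches a given level. Apply the Burkholder--Davis--Gundy and Gr\"onwall inequalities, and let $\delta\to0$. This shows that $u\in L^\infty_tL^2_w\cap L^2_tH^1_w$ locally in time.

In the mild formula, the stochastic convolution is then continuous in $H^1_w$ by \eqref{HS}. The deterministic terms are continuous by \eqref{smooth}, since $\|uu_x\|_{L^1_w}\le\|u\|_{L^2_w}\|u\|_{H^1}$.

(ii) For every $c>w^2$, the operator $e^{t\mathcal L_c}(1-P_c)$ decays exponentially on $L^2_w$; see \cite{PW} and \cite[Proposition 2.2]{MT}. By \eqref{smooth} and Duhamel's formula, it also decays on $H^1_w$, and it is norm-continuous in $c$, locally uniformly in $t$. The decay is therefore locally uniform in $c$. So the covariance of $X_c(t)$ increases to a limit, in norm and locally uniformly, and the limit is continuous in $c$.

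No nontrivial linear combination of $\partial_x\phi_c/\phi_c$ and $\partial_c\phi_c/\phi_c$ lies in $L^2$. Hence $(1-P_c)(\phi_cq_j)\ne0$ whenever $q_j\ne0$, and $\Lambda>0$.

(iii) The functions $\phi_c,\bar\psi_c$ and the operator $R_c$ depend smoothly on $c$. We have $\|\phi_c\bar\psi_c^2\|_{L^1}=c$, $\|\phi_c\bar\psi_c\|^2=\frac65c^2$ and $0\le R_c\le4/c$. With \eqref{HS}, this gives smoothness and the bounds.

After rescaling $x$ by $\sqrt c$, the covariance tends to the constant $q(0)$ as $c\to\infty$. Thus $a^2/c^2\to\frac{16}9q(0)$ and $b/c\to\frac49q(0)\ip{\phi_1\bar\psi_1}{R\phi_1\bar\psi_1}$, where $R$ is $R_c$ at $c=1$. By \eqref{pert}, the factor multiplying $q(0)$ is the coefficient of $s^2$ in $\cs((1+s)\phi_1)$. The P\"oschl--Teller formula gives $\cs((1+s)\phi_1)=k^2$ with $k(k+1)=2(1+s)$. Hence $k^2=1+\frac43s+\frac4{27}s^2+O(s^3)$.
\end{proof}

\paragraph{It\^o's formula for eigenvalues}
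We argue by mollification, as in \cite{HZ}. If $J_n$ is a standard mollifier, then $J_nu$ is an It\^o process in $L^2$. It\^o's formula applies to $\lambda_j(J_nu)$ before a time at which $\lambda_j$ comes close to zero. On compact time intervals, $J_nu\to u$ uniformly in $H^1$, and $J_n(u_{xxx}+(u^2)_x)$ converges uniformly in $H^{-2}$. The gradient $-\psi_j^2/3$ is continuous from $L^2$ to $H^2$, and the Hessian is continuous on $L^2$. We may therefore pass to the limit.

The KdV terms contribute a multiple of $\ip{\psi_j^2}{-V_{xxx}+6VV_x}$. This vanishes, because $g=\psi_j^2$ satisfies $g'''=4(V-\lambda_j)g'+2V'g$ and $\int Vg'=0$.

\end{document}
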